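# First-rare-event times without ergodicity: convergence criteria, the optimal averaging hypothesis, and a distribution-free error bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silvestrov gave a necessary and sufficient condition for convergence of first-rare-event times of perturbed semi-Markov processes. He assumed a fixed finite phase space, uniform ergodicity, uniformly small event probabilities and a negligible last sojourn. We give a necessary and sufficient condition that needs none of these assumptions, a corresponding functional limit theorem, and a matrix version for singular perturbations. For finite irreducible chains we also find the weakest ergodicity hypothesis under which his theorem holds as stated. It is $pH\to0$, where $p$ is the stationary probability of the event and $H$ is the maximal mean hitting time. The Kolmogorov error of stationary averaging is at most $9\sqrt{pH}$, whatever the number of states and the sojourn-time laws.

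## 1. The model and earlier results

Let $X$ be a measurable space. Consider $\eta_0\in X$ and a sequence $(\eta_n,\kappa_n,\zeta_n)\in X\times[0,\infty)\times\{0,1\}$, $n\ge1$. Given the past, the law of $(\eta_n,\kappa_n,\zeta_n)$ is a fixed probability kernel evaluated at $\eta_{n-1}$. Here $\kappa_n$ is a sojourn time and $\zeta_n=1$ signals the event. Put
$$S_n=\kappa_1+\dots+\kappa_n,\qquad \nu=\min\{n\ge1:\zeta_n=1\},\qquad \xi=S_\nu,\qquad \xi(t)=S_{\lfloor t\nu\rfloor}.$$
Our only standing assumption is that $P_x(\nu<\infty)=1$ for all $x$.

The model, including $X$, depends on a parameter $\varepsilon$, which we suppress. Limits are taken as $\varepsilon\to0$. A *start* is a family of initial distributions, one for each $\varepsilon$. "Uniformly" means uniformly in $x\in X$, and $\|\cdot\|$ is the supremum norm. The space $D[0,\infty)$ carries the Skorokhod $J_1$ topology. A hat denotes a Laplace transform.

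Write $p_x=P_x(\zeta_1=1)$. If $\eta$ has a stationary law $\pi$, put $p=P_\pi(\zeta_1=1)$ and $v=1/p$. The conditions of [1] are as follows, with **D** in its Laplace form.

- **A.** $p>0$ and $\sup_x p_x\to0$.
- **B.** $X$ is a fixed finite set, and some closed path through all states has transition probabilities bounded away from $0$ as $\varepsilon\to0$.
- **C.** $\sup_{x:\,p_x>0}P_x(\kappa_1>\gamma\mid\zeta_1=1)\to0$ for every $\gamma>0$.
- **D.** $vE_\pi(1-e^{-s\kappa_1})\to A(s)\in(0,\infty)$ for $s>0$, and $A(0+)=0$.

Under **D**, $A$ is the Laplace exponent of a subordinator $\theta$. Let $\tau$ be a standard exponential variable independent of $\theta$.

**Theorem S** ([1, Theorem 1]). *Assume **A**, **B** and **C**. If, for some start, $\xi$ converges to a law not concentrated at $0$, then **D** holds. If **D** holds, then for all starts $Ee^{-s\xi}\to1/(1+A(s))$ and $\xi(\cdot)\Rightarrow\theta(\tau\,\cdot)$ in $D[0,\infty)$.*

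The other relevant results known to me are these.

- The monograph [2] develops necessary and sufficient conditions for *regularly* perturbed finite models.
- For *singularly* perturbed finite models, [2, 3] give sufficient conditions by recurrent phase-space reduction. The hypotheses of [3] include convergence of the normalized sojourn laws and their means, and asymptotic comparability of the transition probabilities. See also [4].
- On general phase spaces, [5, 6] give necessary and sufficient conditions for entry times of ergodic chains into receding domains.
- Sufficient conditions for convergence of additive functionals of varying Markov processes are given in [7], and in [8] for subordinator limits in the $M_1$ topology.
- Error bounds are known for exponential approximation of hitting times [9, 10] and for compound Poisson approximation of event counts [11].

I have not consulted the full texts of [2, 5, 6]. Their descriptions rest on published summaries and on [1, 3].

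## 2. New results

### 2.1. The optimal hypothesis and an error bound

Let $\xi^*$ be the first-rare-event time for *independent* pairs $(\kappa_n,\zeta_n)$, each having the $P_\pi$-law of $(\kappa_1,\zeta_1)$. Summing a geometric series gives
$$Ee^{-s\xi^*}=\frac{\bar b(s)}{1+\bar a(s)},\qquad \bar a(s)=vE_\pi[(1-\zeta_1)(1-e^{-s\kappa_1})],\quad \bar b(s)=vE_\pi[\zeta_1e^{-s\kappa_1}].$$
Condition **D** says that $\bar a+1-\bar b\to A$, and **C** implies $\bar b\to1$.

**Theorem 1.** *Let $X$ be finite, of a size that may depend on $\varepsilon$. Let $\eta$ be irreducible and $p>0$. Put $T_j=\min\{n\ge1:\eta_n=j\}$ and $H=\max_{i,j}E_iT_j$.*

*(i) For every $\varepsilon$, every initial distribution and all sojourn-time laws,*
$$\sup_z|P(\xi\le z)-P(\xi^*\le z)|\le9\sqrt{pH},\qquad \sup_{s>0}|Ee^{-s\xi}-Ee^{-s\xi^*}|\le8pH.$$

*(ii) Suppose $pH\to0$, and let $F$ be a law on $[0,\infty)$. Then the following are equivalent: $\xi\Rightarrow F$ for some start; $\xi\Rightarrow F$ for all starts; $\bar b/(1+\bar a)\to\hat F$. If also $\bar b\to1$, all conclusions of Theorem S hold.*

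*(iii) Suppose **A** holds and $pH\not\to0$. Then the same chains $(\eta,\zeta)$ can be given sojourn times satisfying **C** and **D** such that, for some start, $\xi$ does not converge to the law with transform $1/(1+A)$.*

Conditions **A** and **B** give $p\to0$ and $H=O(1)$, so (ii) contains Theorem S. Part (ii) also permits vanishing transition probabilities and growing phase spaces. For example, simple random walk on an $m$-cycle requires only $pm^2\to0$.

By (ii) and (iii), a family of finite irreducible chains satisfying **A** obeys Theorem S for all sojourn times satisfying **C** *if and only if* $pH\to0$.

### 2.2. A criterion with no model assumptions

To go beyond $pH\to0$, condition **D** must be changed. We replace $v\pi$ by the Green kernel
$$G(x,dy)=\sum_{n\ge0}P_x(\eta_n\in dy,\ \nu>n),$$
which likewise depends only on $(\eta,\zeta)$.

Call $g_n=g(\eta_{n-1},\eta_n,\kappa_n,\zeta_n)$, with $g\ge0$ measurable, a *reward*. The Markov property gives
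$$E_x\sum_{n\le\nu}g_n=\int G(x,dy)\,E_yg_1. \tag{1}$$
Sums over steps start at $n=1$. Define
$$K_sf(x)=E_x\sum_{n<\nu}(1-e^{-s\kappa_n})f(\eta_n),\qquad a_s=K_s1,\qquad b_s(x)=E_xe^{-s\kappa_\nu}.$$
By (1), these are linear averages of *one-step* transforms, just as in **D**. Let $u_s(x)=E_xe^{-s\xi}$.

**Theorem 2.** *Let the phase spaces be arbitrary.*

*(i) Fix $s>0$. Let $f:X\to[c_0,1]$ be measurable and possibly dependent on $\varepsilon$, with $c_0>0$ fixed. Then $\|u_s-f\|\to0$ if and only if $\|f+K_sf-b_s\|\to0$.*

*(ii) For any law $F$ on $[0,\infty)$, $\xi\Rightarrow F$ for all starts if and only if*
$$\frac{b_s}{1+a_s}\to\hat F(s)\quad\text{uniformly, for every }s>0.$$

*(iii) Suppose $b_s\to1$ uniformly for each $s$, as is the case under **C**. Then $\xi$ has a common limit law for all starts if and only if $a_s\to A(s)$ uniformly for each $s$, with $A$ finite and $A(0+)=0$. In that case $A$ is a Laplace exponent and the limit has transform $1/(1+A)$.*

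### 2.3. The functional limit theorem

A *clock* is a measurable function $c:X\to[0,\infty)$ such that $\|c\|\to0$ and, for each $\varepsilon$, $\Lambda_n=\sum_{k\le n}c(\eta_{k-1})\to\infty$ almost surely as $n\to\infty$. Put
$$n(t)=\max\{n\ge0:\Lambda_n\le t\},\qquad \xi^c(t)=S_{n(t\Lambda_\nu)}.$$
For a constant clock, $\xi^c(t)$ is exactly the process $\xi(t)$ of Theorem S.

Let $\theta$ be a subordinator with exponent $A$, where $A\equiv0$ is allowed. Let $N$ be a unit Poisson process with first jump time $\tau$. Let $\beta_1,\beta_2,\dots\ge0$ be i.i.d. with transform $\hat\beta$. Take all of these independent, and set
$$Y(t)=\theta(t)+\sum_{k\le N(t)}\beta_k.$$

**Theorem 3.** *On arbitrary phase spaces and for any clock, the following are equivalent.*

*(a) $E_x\Lambda_\nu\to1$, $a_s\to A(s)$ and $b_s\to\hat\beta(s)$ uniformly, for every $s>0$.*

*(b) For all starts, $\Lambda_\nu\Rightarrow\tau$, $S_{\nu-1}\Rightarrow\theta(\tau)$ and $\kappa_\nu\Rightarrow\beta_1$, each separately.*

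*(c) For all starts, $(\Lambda_\nu,\xi^c(\cdot))\Rightarrow(\tau,Y(\tau\,\cdot))$ in $[0,\infty)\times D[0,\infty)$.*

Thus a non-negligible last sojourn produces an independent jump at $t=1$. In the setting of Theorem 1(ii), with $c\equiv p$, condition (a) reduces to $\bar a\to A$ and $\bar b\to\hat\beta$ (see Section 6).

If $\sup_xp_x\to0$, then $c(x)=p_x$ is a clock. Indeed, the event recurs infinitely often, so $\Lambda_n\to\infty$ by Lévy's Borel–Cantelli lemma. For this clock, (1) gives $E_x\Lambda_\nu=1$. Hence, under **C**, convergence of the single variable $\xi$ to a common limit forces functional convergence on this clock, with no ergodicity assumption.

For uniformly ergodic chains on general spaces, the original condition **D** can be kept.

**Corollary 4.** *Let $X$ be arbitrary. Assume **A**, **C**, and*
$$\sum_{n\ge0}\sup_{x,\,E\subset X}|P_x(\eta_n\in E)-\pi(E)|\le R,$$
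*where $E$ ranges over measurable sets and $R$ does not depend on $\varepsilon$. Consider the condition*

- **N.** $\sup_xP_x(\kappa_1>\gamma)\to0$ for every $\gamma>0$.

*Under **N**, all conclusions of Theorem S hold. Moreover, **N** is necessary for $\xi$ to have a common limit law for all starts.*

### 2.4. Singular perturbations

Now let $X=\{1,\dots,m\}$ be fixed, with arbitrary communication structure. Limits may then depend on the initial state. With $\Phi(s)_{ij}=E_i[e^{-s\kappa_1};\eta_1=j,\zeta_1=0]$, the operator $K_s$ is the matrix
$$K_s=(I-\Phi(0))^{-1}(\Phi(0)-\Phi(s)).$$
Put $\xi^{(j)}=\sum_{n<\nu}\kappa_n1\{\eta_n=j\}$, so that $\xi=\sum_j\xi^{(j)}+\kappa_\nu$.

**Theorem 5.** *(i) Let $F_1,\dots,F_m$ be laws on $[0,\infty)$. Then $\xi\Rightarrow F_i$ under $P_i$ for every $i$ if and only if $(I+K_s)(\hat F_i(s))_i-b_s\to0$ for every $s>0$.*

*(ii) The vector $(\xi^{(1)},\dots,\xi^{(m)},\kappa_\nu)$ converges in law under every $P_i$ if and only if*
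$$K_s\to\mathcal A(s),\quad b_s\to\mathcal B(s)\quad(s>0),\qquad \mathcal A(0+)=0,\quad\mathcal B(0+)=\mathbf 1,$$
*with finite limits. In that case $I+\mathcal A(s)$ is invertible and $u_s\to(I+\mathcal A(s))^{-1}\mathcal B(s)$.*

*(iii) Every vector of limit transforms in (i) has this form.*

Unlike the conditions in [3], these are also necessary, and they involve no moment or comparability assumptions.

## 3. A resolvent identity and the proofs of Theorems 2 and 5

The following lemma is a discrete form of the classical Feynman–Kac resolvent identity; see [12]. The idea of controlling additive functionals through uniform convergence of their expectations goes back to Dynkin; see [7].

Let $g_n$ and $w_n$ be rewards with $w_n\le1$. Put $W_n=w_1\cdots w_n$ and $W_0=1$, and define
$$U(x)=E_x\sum_{n\le\nu}W_{n-1}g_n,\qquad V(x)=E_x\sum_{n\le\nu}g_n,\qquad Kf(x)=E_x\sum_{n<\nu}(1-w_n)f(\eta_n).$$

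**Lemma 6.** *We have $V=U+KU$. If $V$ and $f\ge0$ are bounded, then*
$$\|U-f\|\le2\|V-f-Kf\|. \tag{2}$$
*If $X$ is finite, then $I+K$ is invertible and $\|(I+K)^{-1}\|\le2$.*

*Proof.* Put $Lf(x)=E_x\sum_{n<\nu}W_{n-1}(1-w_n)f(\eta_n)$. This operator is positive, and $L1=E_x(1-W_{\nu-1})\le1$. Telescoping in the two possible orders gives
$$1=W_{n-1}+\sum_{k<n}(1-w_k)w_{k+1}\cdots w_{n-1}=W_{n-1}+\sum_{k<n}W_{k-1}(1-w_k).$$
Multiply by $g_n1\{n\le\nu\}$, sum over $n$, and apply the Markov property at time $k$ on $\{k<\nu\}$. All terms are nonnegative, so
$$V=U+KU=U+LV.$$

Applied to the reward $(1-\zeta_n)(1-w_n)f(\eta_n)$, the identity $V=U+LV$ reads $Kf=Lf+LKf$. If $Kf$ is bounded, this says $(I-L)(f+Kf)=f$. Therefore
$$U-f=(I-L)(V-f-Kf),$$
which proves (2). If $Kf$ is unbounded, (2) is trivial. For finite $X$ we have $E_x\nu<\infty$, so $K$ is a finite matrix and $(I+K)^{-1}=I-L$. ∎

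Taking $f$ constant in (2) gives, for finite constants $\alpha$ and $\alpha'$,
$$V\to\alpha\ \text{ and }\ K1\to\alpha'\ \text{ uniformly}\quad\Longrightarrow\quad U\to\frac{\alpha}{1+\alpha'}\ \text{ uniformly}. \tag{3}$$

**Proof of Theorem 2.** Take $w_n=e^{-s\kappa_n}$ and $g_n=\zeta_ne^{-s\kappa_n}$. Then $U=u_s$, $V=b_s$ and $K=K_s$.

(i) Let $d=\|u_s-f\|$ and $\Delta=\|f+K_sf-b_s\|$. By (2), $d\le2\Delta$. If $d<c_0$, then $u_s\ge c_0-d$, and so
$$(c_0-d)(1+a_s)\le u_s+K_su_s=b_s\le1.$$
It follows that $\Delta=\|(I+K_s)(f-u_s)\|\le d/(c_0-d)$.

(ii) Convergence for all starts is equivalent to $\|u_s-\hat F(s)\|\to0$ for every $s$. One direction is the continuity theorem. For the other, start from points that nearly attain the supremum.

Apply (i) to the constant $f=\hat F(s)>0$, and put $d'=\|b_s/(1+a_s)-f\|$. Clearly $d'\le\Delta$. If $d'<f$, then $1+a_s\le1/(f-d')$, so $\Delta\le d'/(f-d')$. Hence $\Delta\to0$ if and only if $d'\to0$.

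(iii) By (1),
$$\int G(x,dy)\,p_y=1,\qquad P_x(\kappa_\nu>\gamma)=\int G(x,dy)\,P_y(\zeta_1=1,\kappa_1>\gamma).$$
So **C** implies $b_s\to1$ uniformly. Necessity now follows from (ii), with $A=1/\hat F-1$. Sufficiency follows from (3) and the continuity theorem.

Finally, $a_s(x)=\int(1-e^{-sy})\,\Pi_x(dy)$, where
$$\Pi_x(dy)=E_x\#\{n<\nu:\kappa_n\in dy\},\qquad y>0. \tag{4}$$
Thus $e^{-A}$ is a limit of transforms of infinitely divisible laws on $[0,\infty)$, and it tends to $1$ at $0$. Hence $A$ is a Laplace exponent. ∎

**Proof of Theorem 5.** Part (i) is Theorem 2(i).

(ii) Suppose the vector converges. Then $b_s$ converges to a vector of Laplace transforms. Apply Lemma 6 with $w_n=\exp(-s\kappa_n1\{\eta_n=j\})$ and $g_n=\zeta_n$. The identity $V=U+KU$ becomes
$$(K_s)_{ij}=\frac{1-E_ie^{-s\xi^{(j)}}}{E_je^{-s\xi^{(j)}}}.$$
The right side has a finite limit, and this limit vanishes as $s\downarrow0$.

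Conversely, fix $s_0,\dots,s_m>0$ and take $w_n=\exp(-s_{\eta_n}\kappa_n)$ and $g_n=\zeta_ne^{-s_0\kappa_n}$. Then $U$ is the joint Laplace transform of the vector, $K_{ij}=(K_{s_j})_{ij}$, and $U=(I+K)^{-1}b_{s_0}$.

The matrices $I+K$ converge and their inverses have norm at most $2$. So the limit matrix is invertible and $U$ converges. The limit of $U$ tends to $\mathbf 1$ as all $s_j\downarrow0$, so the continuity theorem applies. Setting all $s_j=s$ gives the formula for the limit of $u_s$.

(iii) If $\xi$ converges under every $P_i$, the vector in (ii) is tight. Apply (ii) along a subsequence. ∎

## 4. Proof of Theorem 3

**(a)⇔(b).** The assertions about $b_s$ and $\kappa_\nu$ are equivalent by the continuity theorem. Those about $a_s$ and $S_{\nu-1}$ are equivalent by Theorem 2(iii), applied to the sojourn times $(1-\zeta_n)\kappa_n$.

Now apply Theorem 2(iii) to the sojourn times $c(\eta_{n-1})$. Since $\|c\|\to0$, their $b_s$ tends to $1$ and their $a_s$ equals $(s+o(1))E_x\Lambda_{\nu-1}$, uniformly. Also $0\le\Lambda_\nu-\Lambda_{\nu-1}\le\|c\|$. So $\Lambda_\nu\Rightarrow\tau$ for all starts if and only if $E_x\Lambda_\nu\to1$ uniformly.

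**(a)⇒(c).** Put $Y_\varepsilon(t)=S_{n(t)}$ and $N_\varepsilon(t)=\sum_{k\le n(t)}\zeta_k$. As in [8], we identify the limit through a resolvent.

*Step 1: one-dimensional laws.* Fix $s,\lambda>0$ and $z\in(0,1]$. Set
$$M(t)=z^{N_\varepsilon(t)}e^{-sY_\varepsilon(t)},\qquad J(x)=E_x\int_0^\infty\lambda e^{-\lambda t}M(t)\,dt\in[0,1].$$
Use Lemma 6 with $w_n=e^{-s\kappa_n-\lambda c(\eta_{n-1})}$ and $g_n=1-e^{-\lambda c(\eta_{n-1})}$. Since $n(t)=n-1$ on $[\Lambda_{n-1},\Lambda_n)$, the strong Markov property at $\nu$ gives
$$J(x)=U(x)+zE_x[W_\nu J(\eta_\nu)]. \tag{5}$$

We have $1-w_n=g_n+e^{-\lambda c(\eta_{n-1})}(1-e^{-s\kappa_n})$. So (a) gives $V\to\lambda$ and $K1\to\lambda+A(s)$ uniformly. Apply (3), first with the reward $g_n$ and then with $\zeta_nw_n$. This gives, uniformly,
$$U\to\frac{\lambda}{1+\lambda+A(s)},\qquad E_xW_\nu\to q:=\frac{\hat\beta(s)}{1+\lambda+A(s)}<1.$$

Put $\psi=A(s)+1-z\hat\beta(s)$. The constant $\rho=\lambda/(\lambda+\psi)$ solves the limiting form of (5). Hence $\|J-\rho\|\le o(1)+(q+o(1))\|J-\rho\|$, and $J\to\rho$ uniformly.

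For any points $x_\varepsilon$, the functions $t\mapsto E_{x_\varepsilon}M(t)$ are nonincreasing and at most $1$. Their Laplace transforms converge to that of $e^{-t\psi}$. By Helly's theorem and uniqueness of Laplace transforms, the functions converge to $e^{-t\psi}$. Monotonicity makes this convergence locally uniform on $[0,\infty)$. Thus, for every $T$,
$$\sup_x\sup_{t\le T}|E_xM(t)-e^{-t\psi}|\to0,\qquad\text{where } e^{-t\psi}=E\,z^{N(t)}e^{-sY(t)}. \tag{6}$$

*Step 2: process convergence.* Let $(\mathcal F_n)$ be the natural filtration. Each $n(t)$ is a stopping time, because $\Lambda_{n+1}$ is $\mathcal F_n$-measurable. Given $\mathcal F_{n(t)}$, the increment of $(N_\varepsilon,Y_\varepsilon)$ over $(t,t+h]$ has the $P_{\eta_{n(t)}}$-law of $(N_\varepsilon(h'),Y_\varepsilon(h'))$, where
$$h'=t+h-\Lambda_{n(t)}\in[h,h+\|c\|].$$
Successive conditioning and (6) show that the finite-dimensional laws of $(N_\varepsilon,Y_\varepsilon)$ converge to those of $(N,Y)$.

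For any finitely valued stopping time $\sigma$ of $(\mathcal F_{n(t)})_{t\ge0}$, the same observation gives
$$P(Y_\varepsilon(\sigma+h)-Y_\varepsilon(\sigma)>\gamma)\le\sup_xP_x(Y_\varepsilon(h+\|c\|)>\gamma).$$
The right side is nondecreasing in $h$. By (6), it vanishes as $\varepsilon\to0$ and then $h\downarrow0$. Also, $\sup_{t\le T}Y_\varepsilon(t)=Y_\varepsilon(T)$ is tight. These are the two hypotheses of Aldous's criterion [13, Theorem 16.10], so $Y_\varepsilon$ is tight in $D[0,\infty)$.

Since $\{\Lambda_\nu>t\}=\{N_\varepsilon(t)=0\}$, we obtain $(\Lambda_\nu,Y_\varepsilon)\Rightarrow(\tau,Y)$. The map $(r,y)\mapsto(r,y(r\,\cdot))$ is continuous at every point with $r>0$. This proves (c).

**(c)⇒(b).** The convergence of $\Lambda_\nu$ is part of (c). The process $Y(\tau\,\cdot)$ is almost surely continuous at each fixed $t\ne1$. So for $0<h<1$,
$$(\xi^c(1-h),\xi^c(1+h))\Rightarrow\big(Y((1-h)\tau),\,Y((1+h)\tau)\big).$$
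As $h\downarrow0$, the right side tends to $(\theta(\tau),\theta(\tau)+\beta_1)$.

On $\{\Lambda_\nu>0\}$, whose probability tends to $1$,
$$\xi^c(1-h)\le S_{\nu-1}\le S_\nu\le\xi^c(1+h).$$
We show that the two outer gaps vanish in probability as $\varepsilon\to0$ and then $h\downarrow0$. This yields $(S_{\nu-1},S_\nu)\Rightarrow(\theta(\tau),\theta(\tau)+\beta_1)$, and hence (b).

Fix $\gamma>0$. By tightness, we may restrict to the event $\{0<\Lambda_\nu\le k,\ \xi^c(2)\le k\gamma\}$ for a large fixed integer $k$.

*Right gap.* By the strong Markov property at $\nu$, it exceeds $\gamma$ with probability at most
$$\sup_xP_x(Y_\varepsilon(hk)>\gamma)\le\sup_xP_x(\Lambda_\nu\le\sqrt{hk})+\sup_xP_x(\xi^c(\sqrt{hk})\ge\gamma).$$
Since (c) holds for all starts, this vanishes in the double limit.

*Left gap.* Let $\sigma_j=\min\{n:S_n>j\gamma\}$. If the gap exceeds $\gamma$, take $j=\lceil\xi^c(1-h)/\gamma\rceil\in\{0,\dots,k\}$. Then $n((1-h)\Lambda_\nu)<\sigma_j<\nu$, and therefore $\Lambda_\nu-\Lambda_{\sigma_j}<hk$. By the strong Markov property at each $\sigma_j$, the probability of this is at most $(k+1)\sup_xP_x(\Lambda_\nu\le hk)$. This also vanishes in the double limit. ∎

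## 5. A distribution-free Kolmogorov bound

In this section $\varepsilon$ is fixed and $X$ is arbitrary. We use $\Pi_x$ from (4) and write $\bar\Pi(y)=\Pi((y,\infty))$ for tails. The proof balances smoothing against concentration, a familiar device from Berry–Esseen estimates and Stein's method. Here a single renewal identity controls both errors, so no moments are needed.

**Proposition 7.** *Let $\Pi$ be a finite measure on $(0,\infty)$ and $\Gamma$ a distribution function on $[0,\infty)$. Let $F$ be the distribution function with*
$$\hat F(s)=\frac{\hat\Gamma(s)}{1+\int(1-e^{-sy})\,\Pi(dy)}.$$
*Suppose that $\delta>0$ and that, for all $x\in X$ and $y\ge0$,*
$$|\bar\Pi_x(y)-\bar\Pi(y)|\le\delta(1+\bar\Pi(y)),\qquad |P_x(\kappa_\nu\le y)-\Gamma(y)|\le\delta.$$
*Then $\sup_{x,z}|P_x(\xi\le z)-F(z)|\le6\sqrt\delta$.*

*Proof.* We may assume $\delta\le1/36$. Write $F_x(z)=P_x(\xi\le z)$. Inverting the definition of $\hat F$ and using Fubini's theorem gives, for all real $z$,
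$$F(z)+\int(F(z)-F(z-y))\,\Pi(dy)=\int_{[0,z]}(1+\bar\Pi(z-t))\,F(dt)=\Gamma(z)\le1. \tag{7}$$

*Step 1: an exact error formula.* Define
$$h(x,z)=E_x\Big[1\{\kappa_\nu\le z\}-\sum_{n<\nu}(F(z)-F(z-\kappa_n))\Big],\qquad r(x,z)=h(x,z)-F(z).$$
By (7),
$$r(x,z)=P_x(\kappa_\nu\le z)-\Gamma(z)+\int_{[0,z]}(\bar\Pi-\bar\Pi_x)(z-t)\,F(dt).$$
The hypotheses and a second use of (7) give $|r|\le2\delta$.

Conditioning on the first step gives
$$h(x,z)=E_x\big[\zeta_11\{\kappa_1\le z\}+(1-\zeta_1)\{F(z-\kappa_1)+r(\eta_1,z)\}\big].$$
The last expression in braces equals
$$h(\eta_1,z-\kappa_1)+r(\eta_1,z)-r(\eta_1,z-\kappa_1).$$
Iterate this equation. Since $h$ is bounded and $\nu<\infty$, we obtain
$$F_x(z)-F(z)=r(x,z)-E_x\sum_{n<\nu}\big[r(\eta_n,z-S_{n-1})-r(\eta_n,z-S_n)\big]. \tag{8}$$
The passage to the limit is justified because the sum is dominated by $4\delta\,\#\{n<\nu:\kappa_n>0\}$, whose mean is $4\delta\bar\Pi_x(0)<\infty$.

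If $1+\bar\Pi(0)\le(2\delta)^{-1/2}$, then (8) already gives
$$|F_x-F|\le4\delta(1+\delta)(1+\bar\Pi(0))\le6\sqrt\delta.$$
So assume $1+\bar\Pi(0)>(2\delta)^{-1/2}$.

*Step 2: smoothing.* For $\ell>0$ put
$$m(\ell)=\frac1\ell\int_0^\ell(1+\bar\Pi(y))\,dy.$$
For bounded measurable $\varphi$, the average of $\varphi(z)-\varphi(z-y)$ over an interval of length $\ell$ is at most $2\|\varphi\|\min(1,y/\ell)$ in absolute value. Averaging (8) over any such interval $I$ therefore gives
$$\Big|\frac1\ell\int_I(F_x-F)\,dz\Big|\le2\delta+\frac{4\delta}\ell\int_0^\ell\bar\Pi_x(y)\,dy\le4\delta(1+\delta)\,m(\ell). \tag{9}$$

*Step 3: concentration.* Integrate (7) over $z\in[z_0,z_0+2\ell]$. Keep only $t\in(z_0,z_0+\ell]$ and $z\in[t,t+\ell]$. This gives
$$F(z_0+\ell)-F(z_0)\le2/m(\ell). \tag{10}$$

By monotonicity, $F_x(z)$ lies between the averages of $F_x$ over $[z-\ell,z]$ and $[z,z+\ell]$. So (9) and (10) give
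$$|F_x(z)-F(z)|\le4\delta(1+\delta)\,m(\ell)+2/m(\ell).$$
The function $m$ is continuous, with $m(0+)=1+\bar\Pi(0)$ and $m(\infty)=1$. Choose $\ell$ with $m(\ell)=(2\delta)^{-1/2}$. The bound becomes $2\sqrt2\,(2+\delta)\sqrt\delta\le6\sqrt\delta$. ∎

## 6. Proofs of Theorem 1 and Corollary 4

We use the standard Poisson-equation martingale. Let $g_n$ be a bounded reward and put $\bar g=E_\pi g_1$. Suppose that a bounded function $\chi$ satisfies
$$\chi(x)-E_x\chi(\eta_1)=E_xg_1-\bar g.$$
Then $\chi(\eta_n)+\sum_{k\le n}(g_k-\bar g)$ is a martingale with bounded increments. If $E_x\nu<\infty$, optional stopping gives
$$\Big|E_x\sum_{n\le\nu}g_n-\bar g\,E_x\nu\Big|\le\operatorname{osc}\chi:=\sup\chi-\inf\chi. \tag{11}$$

**Proof of Theorem 1(i).** For a finite irreducible chain with $p>0$, $\chi$ exists and $E_i\nu<\infty$. Stop the martingale at $T_j$ and use $g\ge0$:
$$\chi(i)-\chi(j)=E_i\sum_{n\le T_j}(g_n-\bar g)\ge-H\bar g.$$
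This holds for all $i,j$, so $\operatorname{osc}\chi\le H\bar g$.

Taking $g_n=\zeta_n$ in (11) gives $|E_i\nu-v|\le H$. Hence, for every bounded reward,
$$\Big|E_i\sum_{n\le\nu}g_n-v\bar g\Big|\le2pH\cdot v\bar g. \tag{12}$$

Apply (12) to $(1-\zeta_n)1\{\kappa_n>y\}$ and to $\zeta_n1\{\kappa_n\le y\}$. The hypotheses of Proposition 7 then hold with
$$\delta=2pH,\qquad\bar\Pi(y)=vP_\pi(\zeta_1=0,\kappa_1>y),\qquad\Gamma(y)=P_\pi(\kappa_1\le y\mid\zeta_1=1).$$
The corresponding $F$ is the law of $\xi^*$. Since $6\sqrt2<9$, the first bound follows.

By (12) we also have
$$|a_s-\bar a(s)|\le2pH\,\bar a(s),\qquad|b_s-\bar b(s)|\le2pH\,\bar b(s). \tag{13}$$
With $f=\bar b(s)/(1+\bar a(s))$, this gives $|b_s-f(1+a_s)|\le2pH(\bar b+f\bar a)\le4pH$. By (2), $\|u_s-f\|\le8pH$. Both bounds pass to mixtures of initial states. ∎

**Proof of Theorem 1(ii).** The three statements are equivalent by (i). If $\bar b\to1$, then **D** is equivalent to convergence of $\bar b/(1+\bar a)$ to the transform of a law not concentrated at $0$, and that transform is $1/(1+A)$.

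Since $H\ge1$, we have $p\to0$, so $c\equiv p$ is a clock. It satisfies $E_i\Lambda_\nu=pE_i\nu\to1$ uniformly. By (13), condition (a) of Theorem 3 is equivalent to $\bar a\to A$ and $\bar b\to\hat\beta$. When $\hat\beta\equiv1$ we have $Y=\theta$, and Theorem 3(c) gives $\xi(\cdot)\Rightarrow\theta(\tau\,\cdot)$. ∎

**Proof of Theorem 1(iii).** Put $\delta=\max_{i,j}P_i(\nu\le T_j)$. We first show that
$$(1-\delta)^2\,pH\le2\delta. \tag{14}$$

Let $\mu(i)=E_i\nu$ and $\mu^*=\max_i\mu(i)$. The strong Markov property gives
$$\mu(i)=E_i(\nu\wedge T_j)+P_i(T_j<\nu)\,\mu(j).$$
Hence $\min_i\mu(i)\ge(1-\delta)\mu^*$, and consequently
$$E_i(\nu\wedge T_j)\le\mu^*-(1-\delta)^2\mu^*\le2\delta\mu^*.$$
Since $E_iT_j\le E_i(\nu\wedge T_j)+\delta H$, we get $(1-\delta)H\le2\delta\mu^*$.

Averaging $\mu(i)=1+E_i[(1-\zeta_1)\mu(\eta_1)]$ over $\pi$ gives Kac's identity $E_\pi[\zeta_1\mu(\eta_1)]=1$. Thus $p(1-\delta)\mu^*\le1$, and (14) follows.

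As $pH\not\to0$, (14) shows that $\delta\not\to0$. Choose a sequence $\varepsilon\to0$ and states $i,j$, depending on $\varepsilon$, along which
$$P_i(\nu\le T_j)\ge\delta_0>0,\qquad \alpha_\varepsilon:=v\pi_j(1-p_j)\to\alpha\in[0,\infty].$$
In both constructions below, $\kappa_n=0$ when $\zeta_n=1$. So **C** holds and $\bar b=1$.

*Case $\alpha=\infty$.* Set $\kappa_n=(1-\zeta_n)1\{\eta_{n-1}=j\}/\alpha_\varepsilon$. Then
$$\bar a(s)=\alpha_\varepsilon(1-e^{-s/\alpha_\varepsilon})\to s,$$
so **D** predicts a standard exponential limit. But $P_i(\xi\le1/\alpha_\varepsilon)\ge P_i(\nu\le T_j)\ge\delta_0$, which rules this out.

*Case $\alpha<\infty$.* Set $\kappa_n=(1-\zeta_n)(p+1\{\eta_{n-1}=j\})$. Then
$$\bar a(s)=v(1-p)(1-e^{-sp})+\alpha_\varepsilon e^{-sp}(1-e^{-s})\to s+\alpha(1-e^{-s}).$$
The predicted limit gives positive mass to $[0,1)$. But $P_j(\xi\ge1)\ge1-p_j\to1$, which rules this out.

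It remains to define the sojourn times for $\varepsilon$ outside the chosen sequence. In the first case use $\kappa_n=(1-\zeta_n)p$. In the second, replace the indicator by an independent Bernoulli variable with mean $\min(1,\alpha p)$. Then **C** and **D** hold for the whole family. ∎

**Proof of Corollary 4.** Put $h(x)=E_xg_1$. The function $\chi(x)=\sum_{n\ge0}(E_xh(\eta_n)-\bar g)$ solves the Poisson equation, and $\operatorname{osc}\chi\le2R\|h\|$.

Take $g_n=\zeta_n$. Stopping at $\nu\wedge n$ gives $pE_x(\nu\wedge n)\le1+2R$, so $E_x\nu<\infty$. Then (11) and **A** give $pE_x\nu\to1$ uniformly. By **C**, $\bar b\to1$, and $b_s\to1$ uniformly.

Assume **N** and take $g_n=(1-\zeta_n)(1-e^{-s\kappa_n})$. Then $\|h\|\to0$, so (11) gives $a_s=(1+o(1))\bar a(s)+o(1)$ uniformly. By (2),
$$\|u_s-1/(1+\bar a(s))\|\to0.$$
This proves the one-dimensional assertions of Theorem S. Theorem 3, with $c\equiv p$, gives the functional assertion.

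Conversely, suppose $\xi$ has a common limit law for all starts. By Theorem 2(iii), $a_s\to A(s)$ uniformly. Consider the first-step equation
$$a_s(x)=E_x[(1-\zeta_1)(1-e^{-s\kappa_1})]+E_x[(1-\zeta_1)a_s(\eta_1)].$$
By **A**, the last term tends uniformly to $A(s)$. So the first term on the right tends uniformly to $0$. Together with **A**, this gives **N**. ∎

## 7. Sharpness and open points

The order $pH$ in the Laplace-transform bound of Theorem 1(i) is optimal. Take two states with switching probability $1/H$, where $H\ge2$. Let the flags be i.i.d. Bernoulli($p$) and independent of $\eta$, and let $\kappa_n=(1-\zeta_n)1\{\eta_n=2\}$. Then
$$P_1(\xi=0)=\frac{pH}{pH+1-p},\qquad P(\xi^*=0)=\frac{2p}{1+p}.$$
If $H\to\infty$ and $pH\to0$, both distances in Theorem 1(i) are at least $(1+o(1))pH$.

The best exponent of $pH$ in the Kolmogorov bound therefore lies in $[1/2,1]$; I have not determined it. I also make no claim of functional convergence in the setting of Theorem 5 when the limit depends on the initial state.
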